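# The second gap and the constant scalar curvature problem for self-shrinkers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We treat two analogues of Chern's problem for complete self-shrinking hypersurfaces with polynomial volume growth, in every dimension. First, if the squared norm $S$ of the second fundamental form is constant and $S\le 2$, the hypersurface is a generalized cylinder. This is the counterpart of the conjectured second gap $(n,2n)$ for minimal hypersurfaces in spheres; the best previous constant was $8/5$. Second, constant negative scalar curvature is impossible. This completes the classification of such self-shrinkers with constant scalar curvature.

## 1. Introduction

A *self-shrinker* is a connected immersed hypersurface $x:M^n\to\mathbb R^{n+1}$ with $H+\langle x,\nu\rangle=0$. Let $h$ be its second fundamental form, $S=|h|^2$, $f_k=\operatorname{tr}h^k$, and let $R=H^2-S$ be its scalar curvature. The *generalized cylinders* $\mathbb S^k(\sqrt k)\times\mathbb R^{n-k}$, $0\le k\le n$, have $S=0$ or $S=1$.

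For a complete self-shrinker, polynomial volume growth, Euclidean volume growth, finite Gaussian area and properness are equivalent [9, 10]. We call such a self-shrinker *proper*. This is the class that arises at singularities of closed mean curvature flows.

### Constant $S$

It is conjectured that a complete self-shrinker with constant $S$ is a generalized cylinder [5, 8, 14]. The following was known.

- The conjecture holds for $n=2$ (Ding–Xin [11], Cheng–Ogata [6]) and for $n=3$ (Guan–Zhao [13], Fu–Yang [12]).
- In all dimensions it holds for proper self-shrinkers with $S\le 10/7$ (Cheng–Wei [7]).
- The best constant, with or without properness, is due to Cheng–Li–Wei [5]. They proved the conjecture for $S\le 8/5$, and deduced it for $R\ge-8/5$.

The constant $8/5$ matches the bound $S>8n/5$ of Li–Xu–Xu–Zhao [18] for minimal hypersurfaces in $\mathbb S^{n+1}$ with constant $S>n$. There the second gap problem asks to exclude all of $(n,2n)$. We prove the corresponding statement for self-shrinkers, including the endpoint.

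**Theorem 1.** *Let $M^n$ be a complete self-shrinker that is proper or has bounded image. If $S$ is constant and $S\le2$, then its image is a generalized cylinder.*

**Corollary 2.** *A proper self-shrinker with constant $S$ is a generalized cylinder if $R\ge-2$, or if $n=4$ and $M$ is noncompact.*

We also show that the conjecture for proper self-shrinkers reduces to the closed case. We do not settle it for $S>2$. Unlike [5], Theorem 1 does not cover immersions that are both nonproper and unbounded.

### Constant scalar curvature

Guo [15] classified closed self-shrinkers with constant $R$. In the complete case, Luo–Sun–Yin [19] treated $R=0$, and Cheng–Li–Wei [3, 4] proved that constant $R>0$ forces a generalized cylinder. To my knowledge the case $R<0$ was open.

**Theorem 3.** *Every noncompact proper self-shrinker satisfies $\limsup_{|x|\to\infty}R\ge0$. A proper self-shrinker with constant scalar curvature is a generalized cylinder or $\Gamma\times\mathbb R^{n-1}$, where $\Gamma$ is a closed Abresch–Langer curve.*

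### Method

We follow the idea of [18]. One maximizes an auxiliary function and uses the vanishing of its gradient as an extra linear constraint on the derivatives of $h$. One then compares Bessel-type projection bounds with the Peng–Terng identity [20].

Our auxiliary function is $|x|^2$. This choice, and identity (II) below, were used in dimension three by Guan–Zhao [13]. At a critical point of $|x|^2$, the traces of $\nabla h$, $\nabla^2h$ and $\nabla^3h$ are all explicit. The new ingredients are dimension-free projection estimates, the third-order identity (III), and a dimension reduction in the style of Federer and White.

## 2. Three identities

Put $V=x^\top$ and $\mathcal L=\Delta-\nabla_V$. We use the standard formulas (see [13])

$$\nabla V=I-Hh,\quad \nabla H=hV,\quad \nabla^2H=\nabla_Vh+h-Hh^2,\quad \mathcal Lh=(1-S)h. \tag{1}$$

In Sections 2–4, $S$ is constant. Components are taken in a principal frame, $h_{ij}=\lambda_i\delta_{ij}$. Write $T=\nabla h$ and $U_{ijkl}=\nabla_lT_{ijk}$. Then $T$ is symmetric, and $U$ is symmetric in its first three indices. Define

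$$Q_{kl}=\sum_{i,j}T_{ijk}T_{ijl},\qquad E_{ij}=\sum_p\lambda_pU_{ijpp},$$

$$Z_{ijkl}=\tfrac13\sum_p(T_{pij}T_{pkl}+T_{pik}T_{pjl}+T_{pil}T_{pjk}).$$

Each of the three tensors averaged in $Z$ has norm $|Q|$, so $|Z|\le|Q|$.

For a weight $\phi=\phi_{ijk}$ write $[\phi]=\sum\phi_{ijk}T_{ijk}^2$, and set

$$N=[1],\quad C=[\lambda_i],\quad A=[\lambda_i^2],\quad B=[\lambda_i\lambda_j],$$

$$P_{ijk}=\lambda_i^2+\lambda_j^2+\lambda_k^2-2(\lambda_i\lambda_j+\lambda_j\lambda_k+\lambda_k\lambda_i).$$

Thus $[P]=3A-6B$. For symmetric matrices $X,Y$ put

$$(X\odot Y)_{ijkl}=X_{ij}Y_{kl}+X_{jk}Y_{il}+X_{ki}Y_{jl}.$$

The Gauss equation $R_{pilk}=h_{pl}h_{ik}-h_{pk}h_{il}$ and the Ricci identity give

$$U=\operatorname{Sym}U+\tfrac12(h^2\odot h-h\odot h^2). \tag{2}$$

From (2) and $\nabla S=\nabla^2S=0$, $\mathcal LS=0$ we get

$$\sum_i\lambda_iT_{iik}=0,\quad \sum_i\lambda_iU_{iikl}=-Q_{kl},\quad E=-Q+Sh^2-f_3h,\quad N=S(S-1). \tag{3}$$

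Finally, for a 4-tensor $W$, let

$$\mathcal T(W)=6\sum(\lambda_i+2\lambda_p-3\lambda_j-3\lambda_k)T_{pjk}T_{pil}W_{ijkl},$$

and let

$$\mathcal K=\sum(2P_{ijk}+\lambda_l^2)U_{ijkl}^2-6\sum\lambda_i\lambda_lU_{ijkl}U_{ljki}.$$

**Lemma 4.** *On a self-shrinker with constant $S$,*

$$|U|^2=[P]-(2-S)N, \tag{I}$$

$$\sum\lambda_lU_{ijkl}^2+3SC+6[\lambda_i^2\lambda_j]=3\langle U,Z\rangle+Nf_3+3[\lambda_i^3], \tag{II}$$

$$|\nabla U|^2+(3-S)|U|^2+(2S-3)[P]+[P^2]=6|Q|^2+6|E|^2+\mathcal K+\mathcal T(U)-9|Z|^2. \tag{III}$$

*Proof.* Let $\tau$ be a covariant tensor. In a sum over its slots, $i$ denotes the index in the current slot, and $\tau_p$ means that this index is replaced by $p$. For each $k$, the Ricci identity gives

$$\tau_{,lkk}-\tau_{,kkl}=\sum_p\tau_{,p}R_{pklk}+\sum_{\rm slots}\sum_p\big(2\tau_{p,k}R_{pilk}+\tau_pR_{pilk,k}\big). \tag{4}$$

By (1), $\operatorname{Ric}+\nabla V=I-h^2$ and $\sum_k(R_{pilk,k}-V_kR_{pilk})=(\lambda_i-\lambda_p)T_{pil}$. Hence

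$$\begin{aligned}(\mathcal L\nabla\tau)_l={}&(\mathcal L\tau)_{,l}+(1-\lambda_l^2)\tau_{,l}\\&+\sum_{\rm slots}\Big(2\lambda_i\lambda_l\tau_{l,i}-2h_{il}\sum_p\lambda_p\tau_{p,p}+\sum_p(\lambda_i-\lambda_p)T_{pil}\tau_p\Big).\end{aligned} \tag{5}$$

*Identity (I).* Taking $\tau=h$ gives $\mathcal LT=(2-S-P)T$. Now use $\mathcal L|T|^2=0$.

*Identity (II).* Let $\Box=\sum h_{pq}\nabla_p\nabla_q$. Differentiating $\Box h=E$ gives

$$\Box T_{ijl}=\nabla_lE_{ij}-\sum_{p,q}T_{pql}U_{ijpq}+\sum_k\lambda_k(h_{ij,lkk}-h_{ij,kkl}).$$

Pair this with $T_{ijl}$. By (3), the first two terms contribute $-3\langle U,Z\rangle+2SC-Nf_3$. The three terms of (4) contribute $SC-[\lambda_i^3]$, $4[\lambda_i^2\lambda_j]$ and $2[\lambda_i^2\lambda_j]-2[\lambda_i^3]$. Now use $\Box|T|^2=0$.

*Identity (III).* Regard $P$ as the operator

$$(PT)_{ijk}=\sum_{{\rm cyc}(ijk)}\Big(\sum_p(h^2)_{ip}T_{pjk}-2\sum_{p,q}h_{ip}h_{jq}T_{pqk}\Big).$$

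Then

$$((\nabla_lP)T)_{ijk}=\sum_{{\rm cyc}(ijk)}\sum_p(\lambda_i+\lambda_p-2\lambda_j-2\lambda_k)T_{pjk}T_{pil}.$$

Write $J(\phi)=\sum\phi\,T_{pjk}T_{pil}U_{ijkl}$, so that $J(\lambda_j)=J(\lambda_k)$. Formula (5) with $\tau=T$ gives

$$\begin{aligned}\tfrac12\mathcal L|U|^2={}&|\nabla U|^2+\sum(3-S-P_{ijk}-\lambda_l^2)U_{ijkl}^2\\&+6\sum\lambda_i\lambda_lU_{ijkl}U_{ljki}-6|E|^2+6J(2\lambda_j-\lambda_p).\end{aligned}$$

The product rule for $[P]=\langle PT,T\rangle$ gives

$$\tfrac12\mathcal L[P]=(3-2S)[P]-[P^2]+\sum P_{ijk}U_{ijkl}^2+6J(\lambda_i+\lambda_p-4\lambda_j)+3|Q|^2-6\Theta,$$

where $\Theta=\sum T_{ijk}T_{pqk}T_{ipl}T_{jql}$. By (I), these two expressions are equal. Since $9|Z|^2=3|Q|^2+6\Theta$, this is (III). ∎

## 3. The pointwise theorem

**Proposition 5.** *On a self-shrinker with constant $S\in(1,2]$, the function $|x|$ has no local maximum.*

Suppose it has one, and work at that point. There $V=0$ and $Hh\ge I$. Choose $\nu$ so that $H>0$, and set

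$$\varepsilon=1/H,\qquad \kappa=h-\varepsilon I\ge0,\qquad G=h\kappa,\qquad \sigma=2-S\ge0.$$

Let $\lambda=\lambda_1$ be the largest principal curvature and put $a=\lambda^2$. Note that $0<N\le2$. By (1) and (3),

$$\sum_iT_{iik}=\sum_i\kappa_iT_{iik}=0,\quad \varepsilon\sum_iU_{iikl}=-G_{kl},\quad \sum_i\kappa_iU_{iikl}=G_{kl}-Q_{kl}. \tag{6}$$

We use the nonnegative numbers

$$\eta=|G|^2,\qquad \omega=\tfrac13|U|^2,\qquad \alpha=\langle Q,G\rangle=[\lambda_i\kappa_i]=A-\varepsilon C,\qquad B_0=[\kappa_i\kappa_j].$$

Since $B-\varepsilon C=[\lambda_i\kappa_j]\ge B_0$, identity (I) gives

$$\alpha-\omega=2B-\varepsilon C+\tfrac13\sigma N\ge B+B_0+\tfrac13\sigma N. \tag{7}$$

### Step 1. Projections of $\nabla^2h$

If $\lambda_i\ge\lambda_j\ge\lambda_k$, then

$$P_{ijk}=(\lambda_i-\lambda_j+\lambda_k)^2-4\lambda_i\lambda_k\le\lambda_i(\lambda_i-4\varepsilon).$$

By (I), $[P]\ge0$, and $T\ne0$. Hence $\lambda\ge4\varepsilon$. It follows that $\eta>0$ and

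$$P_{ijk}\le\kappa_1^2\le a,\qquad 3\omega\le2(\kappa_1^2-\sigma). \tag{8}$$

Put $\beta=\varepsilon\operatorname{tr}\kappa=1-n\varepsilon^2$. Then $\beta\ge3\varepsilon^2$, so $H^2\ge n+3$. Also $|\kappa|^2=S-1-\beta\le1-\beta$.

For a symmetric matrix $Y$ define

$$U_Y=U+\varepsilon I\odot G+\kappa\odot Y.$$

Direct expansion gives

$$|\varepsilon I\odot G+\kappa\odot Y|^2=3\big(n\varepsilon^2\eta+2\beta\langle G,Y\rangle+|\kappa|^2|Y|^2\big)+6|\varepsilon G+\kappa Y|^2.$$

Together with (6), this yields

$$|U_Y|^2\le3(\omega-\eta)-6\langle Q-G,Y\rangle+3|Y|^2-3\beta|G-Y|^2+6|\varepsilon G+\kappa Y|^2. \tag{9}$$

Taking $Y=0$ gives $|U_0|^2\le3(\omega-\eta)$. Thus

$$a\kappa_1^2\le\eta\le\omega\le\tfrac23(\kappa_1^2-\sigma),\qquad \omega\le\alpha. \tag{10}$$

In particular,

$$a\le\tfrac23,\qquad \sigma\le\kappa_1^2-\tfrac32\kappa_1^4\le\tfrac16. \tag{11}$$

By Cauchy–Schwarz, $(\varepsilon G_{kl}+\kappa_kY_{kl})^2\le\lambda_k(\varepsilon G_{kl}^2+\kappa_kY_{kl}^2)$. Hence $|\varepsilon G+\kappa Y|^2\le\varepsilon\lambda\eta+a|Y|^2$. Moreover $\eta\le\alpha\le\lambda[\kappa_i]$ and $2\varepsilon[\kappa_i]\le B$, so $2\varepsilon\lambda\eta\le aB$. Put

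$$d=\alpha-\omega-aB,$$

which is nonnegative by (7). Then (9) gives

$$|U_Y|^2\le3(\alpha-\eta-d)-6\langle Q-G,Y\rangle+3(1+2a)|Y|^2.$$

Choosing $Y=G/2$ and then $Y=(Q-G)/(1+2a)$, we obtain

$$|U_{G/2}|^2\le\tfrac34(1+2a)\eta-3d,\qquad |Q-G|^2\le(1+2a)(\alpha-\eta-d). \tag{12}$$

Consequently

$$|Q|^2\le(3+2a)\alpha-(2+2a)\eta\le c(a)\frac{\alpha^2}{\eta},\qquad c(a)=\frac{(3+2a)^2}{8(1+a)}. \tag{13}$$

For $X=\varepsilon I$ or $X=\kappa$, (6) gives $\langle X\odot G,Z\rangle=2[X_iG_j]\ge0$. Therefore $\langle U,Z\rangle\le|U_Y||Q|$ for $Y=0$ and for $Y=G/2$.

If $a\le\frac12$, then $|U_{G/2}|^2\le\frac32\eta$ and $c(a)\le\frac43$. If $a\ge\frac12$, then (10) gives $\eta\ge\frac34\omega$, so $|U_0|^2\le\eta$, while $c(a)\le c(\frac23)<2$. In both cases

$$\langle U,Z\rangle\le\sqrt2\,\alpha. \tag{14}$$

### Step 2. The principal curvatures are less than $0.3$

By (II), (14) and $[\lambda_i^3]\le aC$,

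$$\sum\lambda_lU_{ijkl}^2+3(S-a)C\le Nf_3+3\sqrt2\,\alpha. \tag{15}$$

Suppose $\lambda\ge0.3$. We have $C\ge\alpha/\lambda+\varepsilon N$ and $f_3=\langle G,\kappa\rangle+(2S-1)\varepsilon$. Multiplying (15) by $\lambda$ gives

$$\lambda\sum\lambda_lU_{ijkl}^2+(3S-3a-3\sqrt2\lambda)\alpha+\lambda(S+1-3a)\varepsilon N\le N\lambda\langle G,\kappa\rangle. \tag{16}$$

We estimate the four terms in order.

*First term.* A symmetric 3-tensor has squared norm at least $3/(n+2)$ times that of its trace. So (6) and $H^2\ge n+2$ give $|\nabla_1T|^2\ge3G_{11}^2=3a\kappa_1^2$. By (10), the first term is at least $\frac92a^2\eta$.

*Second term.* By (11), the coefficient of $\alpha$ is at least $\frac72-2\sqrt3>0$. So we may replace $\alpha$ by $\eta$.

*Third term.* On $[0.3,\sqrt{2/3}\,]$ we have $\lambda(S+1-3a)\ge\lambda(\frac{17}6-3\lambda^2)>\frac13$, by concavity.

*Right side.* For a unit vector $e$ in an inner product space, the largest eigenvalue of $e\otimes\kappa+\kappa\otimes e$ is $\langle e,\kappa\rangle+|\kappa|$. Take $e=e_1\otimes e_1$ and evaluate this form on $G$. Since $|\kappa|\le1$, we get $2\lambda\kappa_1\langle G,\kappa\rangle\le(\kappa_1+1)\eta$. Using $1/\kappa_1=1/\lambda+\varepsilon/(\lambda\kappa_1)$ and $\eta\le\frac23\kappa_1^2$, we obtain

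$$\lambda\langle G,\kappa\rangle\le\tfrac12(1+1/\lambda)\eta+\tfrac13\varepsilon.$$

Thus (16) implies

$$\tfrac92a^2+6-3\sigma-3a-3\sqrt2\lambda\le\tfrac N2(1+1/\lambda)\le1+1/\lambda-3\sigma.$$

The last step uses $N/2\le1-\frac{17}{12}\sigma$ and $1+1/\lambda\ge2.2$. Hence

$$5\le\big(1/\lambda+3\sqrt2\lambda\big)+\big(3\lambda^2-\tfrac92\lambda^4\big).$$

The first bracket is convex. It is less than $4.5$ on $[\frac13,0.74]$ and less than $4.7$ on $[0.3,\sqrt{2/3}\,]$. The second bracket is at most $0.5$, and it is less than $0.3$ for positive $\lambda$ outside $[\frac13,0.74]$. This is a contradiction, so

$$\lambda<0.3,\qquad a<0.09. \tag{17}$$

We record one more consequence of (15). Put $g=\langle G,h\rangle=f_3-\varepsilon S\ge0$. We have $\varepsilon N\le C$, $\alpha\le\lambda C$ and $3a+3\sqrt2\lambda<2$. So (15) gives $Ng\ge2(S-1)C$, that is,

$$Sg\ge2C. \tag{18}$$

### Step 3. The left side of (III)

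Fix $m$ and consider the symmetric matrices

$$X_{kl}=(\lambda_k+\lambda_l+\lambda_m-2\varepsilon)T_{klm},\qquad Y_{kl}=(\lambda_m-\sigma\varepsilon)T_{klm}.$$

They are trace-free by (6). Differentiating the last two formulas in (1) and using $V=0$ gives

$$\nabla_m\nabla^2H=-HX,\qquad \nabla_m\Delta h=-HY.$$

So the tensor $W=I\odot X+Y\odot I$ satisfies

$$\langle\nabla_mU,W\rangle=-3H(|X|^2+|Y|^2),$$

$$|W|^2=3(n+2)(|X|^2+|Y|^2)+12\langle X,Y\rangle\le3(n+4)(|X|^2+|Y|^2).$$

Since $\langle\kappa,h\rangle=S-1$, we have $H\ge\operatorname{tr}\kappa\ge(S-1)/\lambda>2$. Hence $H^2=n+H\operatorname{tr}\kappa>n+4$, and Cauchy–Schwarz gives $|\nabla_mU|^2\ge3(|X|^2+|Y|^2)$. Summing over $m$,

$$|\nabla U|^2\ge3[(\kappa_i+\kappa_j+\kappa_k+\varepsilon)^2]+3[(\lambda_i-\sigma\varepsilon)^2]\ge12\alpha+18B_0.$$

Since $[P]\ge|U|^2$ and $S\ge\frac32$, the remaining terms on the left of (III) sum to at least $3S\omega$. Using $\omega=\alpha-d-aB$, we conclude that

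$$\text{left side of (III)}\ \ge\ 18\alpha+18B_0-6d-0.6B-3\sigma\alpha. \tag{19}$$

### Step 4. The right side of (III)

We use (12) and (13) with $a\le0.1$.

**(a) The terms in $Q$ and $E$.** By (3), $E=SG-Q-gh$. So (18) gives

$$|E|^2=|Q-SG|^2+g(2C-Sg)\le|Q-2G|^2+2\sigma\alpha.$$

By the parallelogram law,

$$6|Q|^2+6|E|^2\le12|Q-G|^2+12\eta+12\sigma\alpha\le14.4\alpha-2.4\eta-14.4d+12\sigma\alpha.$$

**(b) The term $\mathcal K$.** By (2),

$$\sum(U_{ijkl}-U_{ljki})^2=4(Sf_4-f_3^2)=4(S\eta-g^2)\le8\eta.$$

Using $P\le a$ and $-st\le\frac14(s-t)^2$, we get

$$\mathcal K\le9a\omega+12a\eta\le0.9\alpha+1.2\eta.$$

**(c) The main part of $\mathcal T$.** Let $w=\operatorname{Sym}U_{G/2}$ and $\mu=\varepsilon I+\frac34\kappa$. Then $|w|^2\le0.9\eta-3d$. In (2) we may replace $h^2$ by $G$, and $\operatorname{Sym}(X\odot Y)=\frac12(X\odot Y+Y\odot X)$. Therefore

$$U=w+\tfrac14G\odot\kappa-\mu\odot G.$$

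Let $\bar\lambda=\frac14(\lambda_i+\lambda_j+\lambda_k+\lambda_l)$. As $w$ is symmetric, the weight in $\mathcal T(w)$ may be replaced by

$$2\lambda_p-5\bar\lambda=(2\lambda_p-\lambda)+(\lambda-5\bar\lambda).$$

The tensor $\sum_p(2\lambda_p-\lambda)T_{pjk}T_{pil}$ has squared norm

$$\sum_{p,q}(2\lambda_p-\lambda)(2\lambda_q-\lambda)Q_{pq}^2\le a|Q|^2.$$

The weight $\lambda-5\bar\lambda$ is symmetric in $i,j,k,l$ and has absolute value at most $4\lambda$. Hence

$$\begin{aligned}\mathcal T(w)-9|Z|^2&\le6\lambda|Q||w|+24\lambda|w||Z|-9|Z|^2\\&\le1.8|Q||w|+1.44|w|^2\\&\le0.6|Q|^2+3|w|^2\ \le\ 1.92\alpha+1.38\eta-9d.\end{aligned}$$

**(d) The rest of $\mathcal T$.** For diagonal $X,Y$,

$$\mathcal T(X\odot Y)=6\sum(\lambda_i+2\lambda_p-6\lambda_j)X_jY_iT_{pjj}T_{pii}+12\big[(2\lambda_k-2\lambda_i-3\lambda_j)X_iY_j\big].$$

Put $\xi_p=\sum_iG_iT_{iip}=\sum_i\kappa_i^2T_{iip}$. Then

$$|\xi|^2\le|\kappa|^2\sum_{i,p}\kappa_i^2T_{iip}^2\le B_0.$$

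By (6), the first term of $\mathcal T(X\odot Y)$ equals $6|\xi|^2$ for $G\odot\kappa$ and $-27|\xi|^2$ for $\mu\odot G$. In the second term use $0\le\kappa_i,\mu_i\le\lambda_i$ and $0\le G_i\le\lambda\lambda_i$. This gives

$$\mathcal T(U-w)\le\big(\tfrac32+27\big)|\xi|^2+(6+60)aB\le28.5B_0+6B.$$

### Conclusion

Adding (a)–(d) and using $\eta\le\alpha$, we get

$$\text{right side of (III)}\ \le\ 17.4\alpha-23.4d+12\sigma\alpha+28.5B_0+6B.$$

Comparison with (19) gives

$$0.6\alpha+17.4d\le10.5B_0+6.6B+15\sigma\alpha.$$

By (7), $d\ge B_0+0.9B+\frac13\sigma N$. Also $\alpha\le aN\le0.1N$. So the right side is at most $10.5d$. This forces $\alpha\le0$, whereas $\alpha\ge\eta>0$. Proposition 5 is proved. ∎

## 4. Dimension reduction and proof of Theorem 1

Since $|h|$ and $|\nabla h|$ are constant, the standard compactness theorem for immersions applies (see [2]). If $x(p_j)-z_j$ is bounded, a subsequence of the pointed immersions $(M,p_j,x-z_j)$ converges locally in $C^{2,\gamma}$. The limit is a complete connected immersion with the same constant $S$. If it satisfies the self-shrinker equation, it is smooth by elliptic regularity.

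**Proposition 6.** *Suppose there is a noncompact proper self-shrinker $M^n$ with constant $S>0$. Then there is a closed self-shrinker of some dimension $1\le k<n$ with the same constant $S$.*

*Proof.* We have $|x^\perp|=|H|\le\sqrt{nS}$. Let $p(t)$ be an integral curve of $V$ with $|x(p(0))|>\sqrt{nS}$. It exists for all time because $|V|\le|x|$. Since

$$\frac d{dt}\big(e^{-t}x(p(t))\big)=-e^{-t}x^\perp,$$

the point $e^{-t}x(p(t))$ converges to some $z\ne0$, and

$$|x(p(t))-e^tz|\le\sqrt{nS}. \tag{20}$$

Let $\rho_r=e^{-|x-rz|^2/2}$. The self-shrinker equation gives

$$\operatorname{div}(\rho_rz^\top)=-\big(\langle z,x-rz\rangle+r|z^\perp|^2\big)\rho_r.$$

Polynomial volume growth lets us integrate this. We obtain a special case of Huisken's monotonicity formula [16]:

$$\frac d{dr}\int_M\rho_r=-r\int_M|z^\perp|^2\rho_r.$$

Hence $\int\rho_r\le\int\rho_0$, and there are $r_j\to\infty$ with $r_j^2\int|z^\perp|^2\rho_{r_j}\to0$.

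By (20), we can pass to a limit $y$ of the immersions $y_j=x-r_jz$, based at $p(\log r_j)$. They satisfy $H\nu+y_j^\perp=-r_jz^\perp$. So $y$ is a complete self-shrinker with the same $S$, and $z^\perp\equiv0$ on it. Its Gaussian area is finite by Fatou's lemma.

Since $z$ is everywhere tangent, the limit splits as $M'\times\mathbb R$. Here $M'$ is a proper self-shrinker of dimension $n-1$ with the same $S$, and $S>0$ forces $n-1\ge1$. Repeat the construction until the factor is compact. ∎

*Proof of Theorem 1.* Suppose $1<S\le2$. By Proposition 6 we may assume that the image is bounded. Take a pointed limit along a sequence with $|x(p_j)|\to\sup|x|$. The limit is a self-shrinker with the same $S$ on which $|x|$ attains its maximum. This contradicts Proposition 5.

So $S\le1$, and $|\nabla h|^2=S(S-1)$ gives $\nabla h=0$. By Lawson's classification of hypersurfaces with parallel second fundamental form [17] and the self-shrinker equation, the image is a generalized cylinder. ∎

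*Proof of Corollary 2.* By Theorem 1 it suffices to exclude $S>2$.

If $R\ge-2$, then $H^2=R+S>0$, so we may take $H>0$. Integrating $\mathcal LH=(1-S)H$ against $e^{-|x|^2/2}$ gives $S=1$, a contradiction.

If $M^4$ is noncompact, Proposition 6 gives a closed self-shrinker of dimension at most three with the same $S$. Its product with a Euclidean factor is a complete three-dimensional self-shrinker with constant $S>2$. By [13, Theorem 1.1], any such self-shrinker with constant $S$ has $S\in\{0,1\}$, a contradiction. ∎

## 5. Proof of Theorem 3

Let $M$ be a noncompact proper self-shrinker. No curvature bound is assumed. Let $\mathcal C\subset\mathbb S^n$ be the set of limits of $x/|x|$ along divergent sequences. It is closed and nonempty.

### Step 1. $\mathcal C\ne\mathbb S^n$

Apply Huisken's monotonicity formula [16] to the flow $\sqrt{-2t}\,M$, centred at $(x(p),-\frac12)$, where the density is at least one. Evaluating at time $-1/(2s^2)$ and rescaling gives, for $0<s<1$,

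$$\big(2\pi(1-s^2)\big)^{-n/2}\int_M\exp\Big(-\frac{|x-s\,x(p)|^2}{2(1-s^2)}\Big)\ge1.$$

Let $p$ diverge with $x(p)/|x(p)|\to e\in\mathcal C$, and take $s=r/|x(p)|$. In the limit, $\Phi(re)\ge1$ for every $r>0$, where

$$\Phi(z)=(2\pi)^{-n/2}\int_Me^{-|x-z|^2/2}.$$

On the other hand, Fubini's theorem and Euclidean volume growth give

$$\int_{B_r}\Phi\le\sqrt{2\pi}\operatorname{Vol}\{|x|\le2r\}+|B_r|\int_{\{|x|>2r\}}e^{-|x|^2/8}=O(r^n).$$

So $\Phi\ge1$ cannot hold on all of $\mathbb R^{n+1}\setminus\{0\}$, and $\mathcal C\ne\mathbb S^n$.

### Step 2. Almost convex points at infinity

Choose $e\in\mathbb S^n\setminus\mathcal C$ with $\mathcal C\ne\{-e\}$, and put $\psi(y)=\langle y,e\rangle/|y|$. Then

$$m:=\limsup_{|x|\to\infty}\psi(x)\in(-1,1).$$

Pick $p_j$ with $r_j=|x(p_j)|\to\infty$ and $\psi(x(p_j))\to m$. Maximize

$$\Psi(y)=\psi(y)-(|y|-1)^2,\qquad y=x/r_j,$$

over the compact part of $M$ where $\frac12\le|y|\le2$. Let $q_j$ be a maximum point and $y_j=x(q_j)/r_j$.

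On this region $\psi\le m+o(1)$, while $\Psi(y_j)\ge m-o(1)$. Hence $|y_j|\to1$ and $\psi(y_j)\to m$. In particular, $q_j$ is an interior maximum for large $j$, and

$$|D\Psi(y_j)|\to\sqrt{1-m^2}>0,\qquad \langle y_j,D\Psi(y_j)\rangle=-2|y_j|(|y_j|-1)\to0.$$

By the first derivative test, we may take $\nu=-D\Psi/|D\Psi|$ at $q_j$. The self-shrinker equation then gives

$$H(q_j)=-r_j\langle y_j,\nu\rangle=o(r_j).$$

The second derivative test gives $h(q_j)\ge-(c/r_j)I$, with $c$ independent of $j$.

A nonnegative matrix $X$ satisfies $(\operatorname{tr}X)^2\ge|X|^2$. Applying this to $h+(c/r_j)I$ gives

$$R(q_j)\ge-\frac{2(n-1)c\,|H(q_j)|}{r_j}-\frac{n(n-1)c^2}{r_j^2}\longrightarrow0.$$

This proves $\limsup_{|x|\to\infty}R\ge0$.

### Step 3. Classification

Now let $M$ be proper with constant $R$. If $M$ is noncompact, Step 2 gives $R\ge0$. If $M$ is closed, the same holds because $h$ is definite at a maximum of $|x|$.

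If $R>0$, the image is a generalized cylinder by [4, Theorem 1.1].

The case $R=0$ is due to [19]; we include the argument. By (1),

$$0=\tfrac12\mathcal L(S-H^2)=|\nabla h|^2-|\nabla H|^2.$$

If $h\equiv0$, then $M$ is a hyperplane. Otherwise, on an open set where $|h|=|H|>0$, equality holds in Kato's inequality, so $h/|h|$ is parallel. Its eigendistributions are then parallel, and the Gauss equation gives $\lambda_i\lambda_j=0$ whenever $\lambda_i\ne\lambda_j$. Since $R=0$, the tensor $h$ has rank one there.

The kernel of $h$ is therefore a locally constant $(n-1)$-plane in $\mathbb R^{n+1}$. By analyticity this plane is tangent to $M$ everywhere, so $M=\Gamma\times\mathbb R^{n-1}$. Here $\Gamma$ is a proper self-shrinking curve that is not a line, hence a closed Abresch–Langer curve [1]. ∎
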